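\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal{C}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dn}{{\downarrow}}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\Ch}{Ch}

\begin{document}

\title{The closed prime ideals of algebra norms on $\C(K)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

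\begin{abstract}
Assume the Continuum Hypothesis, and let $K$ be a compact space with
$|\C(K)|=\cc$, such as $[0,1]$ or $\beta\NN$. We prove that a family $\F$
of non-maximal prime ideals in $\C(K)$ consists of exactly those that are
closed for some algebra norm if and only if:
\begin{itemize}
\item every sequence in $\F$ has a pseudo-finite subsequence;
\item $\F$ contains every non-maximal prime ideal $D$ such that each
countable subset of $D$ lies in a member of $\F$ contained in $D$.
\end{itemize}
As a consequence we characterize, with no countability hypothesis, the
kernels of the homomorphisms from $\C_0(\RR)$ into radical Banach algebras
and the continuity ideals of the homomorphisms from $\C_0(\RR)$ into
Banach algebras.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a compact space and $q$ an algebra seminorm on $\C(K)$. Denote
by $\Prim(q)$ the family of non-maximal prime ideals that are closed with
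respect to $q$. For the uniform norm this family is empty. In general,
every $q$-closed ideal is an intersection of $q$-closed prime ideals
(\cite{E78a}; see also \cite{S}), so $\Prim(q)$ records what is exotic in
the closed ideal structure of $q$. We ask which families occur. The answer
involves three notions, of which the first two are due to Pham
\cite{P1,P2}.

\begin{definition}
An indexed family $(P_i)$ of prime ideals is \emph{pseudo-finite} if each
element of $\bigcup P_i$ lies in $P_i$ for all but finitely many $i$. A
family $\F$ of prime ideals is \emph{relatively compact} if every sequence
in $\F$ has a pseudo-finite subsequence. It is \emph{$\sigma$-closed} if
it contains every non-maximal prime ideal $D$ with the following property:
for each countable $S\subset D$ there is $P\in\F$ with
$S\subset P\subset D$.
\end{definition}

The question descends from Kaplansky's problem \cite{K49} of whether all
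algebra norms on $\C(K)$ are equivalent. Assuming the Continuum Hypothesis
(CH), Dales \cite{D79} and Esterle \cite{E78b} showed that $\C(K)/P$ is
normable for each non-maximal prime ideal $P$ with $|\C(K)/P|=\cc$. Some
extra axiom is needed, by a theorem of Solovay and Woodin \cite{DW}.
Esterle \cite{E78a} proved that the chains in $\Prim(q)$ are well-ordered.
Pham \cite{P1} discovered that $\Prim(q)$ need not be a finite union of
chains, and in \cite{P3} he constructed non-redundant pseudo-finite
families of cardinality $\cc$ in $\C_0(\RR)$. In \cite{P2} he showed that
the kernel of a homomorphism from $\C_0(\Omega)$ into a radical Banach
algebra is the intersection of a relatively compact family of non-modular
prime ideals. He proved the converse under CH, for quotients of
cardinality $\cc$, subject to a further countability hypothesis (in the
arXiv version, that the ideal is an intersection of countably many prime
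ideals). The structure of $\Prim(q)$ under CH is the subject of open
questions in Esterle's survey \cite{E12}.

We prove (Theorem \ref{main}) that, under CH, \emph{a family $\F$ of
non-maximal prime ideals with $|\C(K)/\bigcap\F|\le\cc$ has the form
$\Prim(q)$ if and only if it is relatively compact and $\sigma$-closed}.
The restriction on cardinality is the one made by Dales, Esterle and Pham.
It holds automatically when $K$ is separable, and so the classification is
complete for $\C[0,1]$ and for $\ell^\infty$. It follows that Pham's
description of kernels and continuity ideals needs no countability
hypothesis (Corollary \ref{kernels}).

In \S\ref{families} we prove, in ZFC, that a chain of prime ideals cannot
be approached from the side by pseudo-finite sequences at infinitely many
places (Theorem \ref{finite}). This allows us to arrange a relatively
compact family as a tree of a simple kind. The theorem was suggested by
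Zelenyuk's finiteness theorem for principal left ideals of
$\beta\mathbb Z$ \cite{Z}, which we do not use. In \S\ref{analysis} we
show that homomorphisms from valuation rings into the Volterra algebra can
be extended with control on finitely many values. In \S\ref{fields} we
attach valued fields to the tree, in \S\ref{construction} we construct all
the homomorphisms simultaneously, and in \S\ref{results} we determine the
closed prime ideals.

The use of valuation rings, Hensel's lemma and the Mittag-Leffler theorem
to construct norms goes back to Esterle \cite{E78b}. The idea of lifting a
transcendence basis from the union of a pseudo-finite family to its
members is Pham's \cite{P1}.

\section{Preliminary definitions and notations}\label{prelim}

Algebras are complex and compact spaces are Hausdorff. We write $A=\C(K)$
and denote the uniform norm by $|\cdot|_K$. For $p\in K$, the ideals of
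functions vanishing at $p$ and near $p$ are $M_p$ and $J_p$.

We use the following facts from \cite{GJ}. Each prime ideal $P$ satisfies
$J_p\subset P\subset M_p$ for a unique $p$, its \emph{support point}, and
the prime ideals containing $P$ form a chain. If $|f|\le|g|$ and $g\in P$,
then $f\in P$. The real functions modulo $P$ form a totally ordered ring,
and the quotient map preserves the lattice operations. If $Q\subset D$ are
prime ideals, $x\in D$ and $b\notin D$, then
\begin{equation}\label{divide}
x\in bD+Q\qquad\text{and}\qquad x\in y^2A\quad\text{for some }y\in D.
\end{equation}
Indeed, take $y=|x|^{1/3}$; then $x'=x\bar b/\max(|b|,y)^2$ belongs to $D$
and $bx'-x\in Q$. If $P\subsetneq M_p$, then the image of $M_p$ in $A/P$
has uncountable transcendence degree over $\CC$, as the powers $|f|^s$
($s>0$) of an element $f\in M_p\setminus P$ show.

For valued fields and Henselizations see \cite{EP,Ra}. Henselization
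commutes with increasing unions of local rings. A Henselian valued field
with divisible value group and algebraically closed residue field of
characteristic $0$ is algebraically closed. We need Kaplansky's embedding
theorem \cite{K42} in this form. \emph{Let $E$ be an algebraically closed
valued field with residue characteristic $0$ and value group $\Gamma$, and
let $E_0$ be a maximal subfield of its valuation ring. Then $E_0$ maps
onto the residue field, and $E$ embeds over $E_0$, as a valued field, in
the Hahn field $E_0((\Gamma))$.}

The Mittag-Leffler theorem (see \cite{D00}) says that if
$X_0\leftarrow X_1\leftarrow\cdots$ are continuous maps with dense range
between non-empty completely metrizable spaces, then the inverse limit has
dense image in $X_0$.

Let $R=L^1[0,1]$ be the Volterra convolution algebra, which is separable
and radical, and let $R^\#$ be its unitization. The local ring $R^\#$ is
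Henselian and, by the implicit function theorem, a simple root depends
continuously on the coefficients of its polynomial (see \cite{D00}). This
gives:
\begin{itemize}
\item[(H)] If $L$ is a local algebra with residue field $\CC$, then each
unital homomorphism $L\to R^\#$ extends uniquely to the Henselization of
$L$, and the extension process preserves pointwise convergence.
\end{itemize}
Tuples in $R^\#$ carry the maximum norm.

\section{Relatively compact families of prime ideals}\label{families}

For a family $\F$ of prime ideals and $a\in A$, set
$\F(a)=\{P\in\F:\ a\notin P\}$. Then $\F(ab)=\F(a)\cap\F(b)$ and
$\F(|a|+|b|)=\F(a)\cup\F(b)$. We regard the prime ideals as a closed
subset of the compact space $\{0,1\}^A$, and closures of families refer to
this topology. Lemmas \ref{dcc} and \ref{down} and Proposition
\ref{necessary} are variants of results in \cite{P2}.

\begin{lemma}\label{dcc}
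A family $\F$ is relatively compact if and only if the sets $\F(a)$
satisfy the descending chain condition. In this case the closure of $\F$
is also relatively compact.
\end{lemma}
\begin{proof}
Suppose that $\F(a_1)\supsetneq\F(a_2)\supsetneq\cdots$, and choose
$P_n\in\F(a_n)\setminus\F(a_{n+1})$. Then $a_{n+1}$ lies in $P_n$ and in
no later term, so $(P_n)$ has no pseudo-finite subsequence. Conversely,
given a sequence in $\F$, take $\F(b)$ minimal subject to containing
infinitely many terms. If $a$ lies in one of these terms, then
$\F(ab)\subsetneq\F(b)$, so $a$ lies in all but finitely many of them. The
last assertion holds because $\overline\F(a)$ is the closure of $\F(a)$.
\end{proof}

\begin{proposition}\label{necessary}
For each algebra seminorm $q$ on $A$, the family $\F=\Prim(q)$ is
relatively compact and $\sigma$-closed.
\end{proposition}
\begin{proof}
Let $\theta:A\to B$ be the map into the completion, and let $\mathfrak S$
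be its separating space. Let $P\in\F$ have support point $p$. The map
$b\mapsto\theta(ab)+\overline{\theta(P)}$ vanishes on $J_p$, which is
uniformly dense in $M_p$. Hence it is continuous if and only if
$aM_p\subset P$, that is, $a\in P$. It is also continuous if and only if
$\theta(a)\mathfrak S\subset\overline{\theta(P)}$. So $\F(a)$ is
determined by $\overline{\theta(a)\mathfrak S}$. By the stability lemma
\cite[5.2.7]{D00}, the spaces
$\overline{\theta(a_1\cdots a_n)\mathfrak S}$ are eventually constant for
every sequence $(a_n)$. Thus Lemma \ref{dcc} applies.

Let $D$ be as in the definition of $\sigma$-closed. A $q$-convergent
sequence in $D$ lies in a closed ideal $P\subset D$, so $D$ is closed.
\end{proof}

\begin{theorem}\label{finite}
There is no sequence $P_1\subsetneq P_2\subsetneq\cdots$ of prime ideals
in $\C(K)$ such that each $P_{n+1}$ is the union of a pseudo-finite
sequence of prime ideals, none of which contains $P_n$.
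\end{theorem}
\begin{proof}
Assume that there is one, and let $M$ be the maximal ideal containing it.
All functions in this proof are real. Choose $0\le x_1\le x_2\le\cdots$
with $x_n\in P_{n+1}\setminus P_n$, and set $U_n=\{x_n>0\}$. Choose
$c_n>0$ so that $x=\sum c_nx_n$ converges uniformly; then $x\in M$.

For $r\in\C_b(U_n)$, the function $x_nr$ extends by zero to an element of
$A$. Let $[r]_n=(x_nr)/x_n$, computed in the ordered field of fractions
modulo $P_n$. The map $r\mapsto[r]_n$ is a unital homomorphism of algebras
and of lattices, so $[r]_n$ is finite. Its standard part $\st r$ is the
unique $s\in\RR$ such that $x_n(\eps-|r-s|)^+\notin P_n$ for all $\eps>0$.
This description shows that $\st r$ is unchanged when
$r\in\C_b(U_{n+1})$ is restricted to $U_n$. Also $\st x=0$.

\emph{Claim:} there is $\alpha_n\in\C_b(U_n)$ with $\alpha_n\ge x_n$ and
$\st\alpha_n=0$ such that $[r]_n\le[\alpha_n]_n$ whenever
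$r\in\C_b(U_{n+1})$ and $\st r=0$.

Let $(Q_j)$ be the given sequence with union $P_{n+1}$. Choose
$z_j\in P_n\setminus Q_j$ with $0\le z_j\le1$, and set
\[
\alpha_n=x_n+\sum_j2^{-j}\min(1,z_j/x_n).
\]
Since $\min(x_n,z_j)\in P_n$, we have $\st\alpha_n=0$. Given $r$, define
elements of $A$ by
\[
g_j=(z_j-x_n)^+\cdot x_{n+1}(2^{-j}-r)^+,\qquad g=\sum_j2^{-j}g_j .
\]
At a point of $U_n$ where $g_j\ne0$ we have $r<2^{-j}\le\alpha_n$. Hence
$g\cdot x_n(r-\alpha_n)^+=0$. If $[r]_n>[\alpha_n]_n$, it follows that
$g\in P_n$. By pseudo-finiteness, $g,x_n\in Q_j$ for large $j$, and then
$g_j\in Q_j$. But the first factor of $g_j$ is congruent to $z_j$ modulo
$Q_j$, and the second is not in $P_{n+1}$. This contradiction proves the
claim.

There are functions $r_n\in\C_b(U_n)$ with $0\le r_n\le1/n$ such that, on
$U_n$,
\[
r_n=\max\Big\{r_{n+1},\ \tfrac1n(1-nx)^+\varphi_n\Big\},\qquad
\varphi_n=\min\big(1,(2-r_{n+1}/\alpha_n)^+\big).
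\]
To see this, run the recursion downwards from $r_N=0$. On the open set
$\{x>1/l\}$ the result does not depend on $N\ge\max(l,n)$, and these sets
cover $U_n$. So we may let $N\to\infty$.

If $\st r_{n+1}=0$, then $[\varphi_n]_n=1$ by the claim, and so
$\st r_n=1/n$. If $\st r_{n+1}>0$, then $[\varphi_n]_n=0$, and so
$\st r_n=\st r_{n+1}$. In both cases $\st r_n>0$. Therefore the second
case occurs for every $n$, and $\st r_n$ is a positive constant. This
contradicts $r_n\le1/n$.
\end{proof}

\begin{lemma}\label{down}
Let $\X$ be a closed, relatively compact family, and set
$\dn P=\{Q\in\X:\ Q\subset P\}$. For each $P\in\X$ there is $b\notin P$
with $\dn P=\X(b)$. Consequently the sets $\dn P$ are clopen, their finite
unions satisfy the descending chain condition, and
$|\X|\le|A/\bigcap\X|$. Each non-empty chain in $\X$ is well-ordered and
has its union in $\X$.
\end{lemma}
\begin{proof}
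Choose $b\notin P$ with $\X(b)$ minimal. If $Q\in\X(b)$ and
$a\in Q\setminus P$, then $\X(ab)$ is smaller. So $\X(b)=\dn P$. The rest
follows from Lemma \ref{dcc} and the fact that a chain converges to its
union.
\end{proof}

\begin{corollary}
Let $\mathfrak P$ be a relatively compact family in which no member
contains another. Then every chain of unions of pseudo-finite sequences
from $\mathfrak P$ is finite.
\end{corollary}
\begin{proof}
These unions lie in $\overline{\mathfrak P}$, so an infinite chain would
contain a strictly increasing sequence. No member of $\mathfrak P$
contains any of its terms after the first. Apply Theorem \ref{finite}.
\end{proof}

For the rest of this section, and in \S\ref{fields} and
\S\ref{construction}, we assume CH and fix the following. The family $\F$
is non-empty, relatively compact and $\sigma$-closed, its members are
properly contained in one maximal ideal $M$, and $|A/\bigcap\F|=\cc$. We
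let $\X$ be the closure of $\F\cup\{M\}$.

We make $\X$ into a tree with root $M$. Each node $P$ comes with a closed
set $Y_P\subset\X$ which has largest element $P$ and contains every member
of $\X$ lying between one of its own members and $P$. Set $Y_M=\X$. Given
$Y_P$, call two members of $Y_P\setminus\{P\}$ equivalent if they are
contained in a common member of $Y_P\setminus\{P\}$. Each equivalence
class $C$, called a \emph{class of $P$}, has a cofinal well-ordered chain.
So we can choose a strictly increasing cofinal sequence
$(P_\xi:\xi<\kappa)$ in $C$, continuous at limit ordinals, with
$\kappa\in\{1,\omega,\omega_1\}$. If $\kappa>1$, its union is $P$. The
ideals $P_\xi$, for all the classes, are the \emph{children} of $P$, and
\[
Y_{P_\xi}=\{Q\in C:\ \xi\text{ is the least index with }Q\subset P_\xi\}.
\]
Since chains are well-ordered, the tree has no infinite branch. Hence each
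member of $\X$ occurs exactly once as a node, and $Y_P$ consists of $P$
and its descendants. A class with $\kappa=\omega_1$ is \emph{long}.

\begin{lemma}\label{long}
In a long class $C$, the sequence can be chosen so that every member of
$C$ is comparable with $P_0$.
\end{lemma}
\begin{proof}
For $Q\in C$, let $\xi(Q)$ be the least index with $Q\subset P_{\xi(Q)}$.
If $\xi(Q)$ is bounded as $Q$ ranges over the members not containing
$P_0$, we pass to a tail of the sequence. Otherwise, choose such members
$Q_{n,j}$ with $\xi(Q_{n,j})$ strictly increasing in the lexicographic
order of $(n,j)$. We may suppose that $(Q_{n,j})_j$ is pseudo-finite for
each $n$, with union $D_n$. Then $D_n$ is comparable with each
$P_{\xi(Q_{n,j})}$ and contained in none of them, so
$D_n=\bigcup_jP_{\xi(Q_{n,j})}$. Thus
$P_0\subset D_1\subsetneq D_2\subsetneq\cdots$, contrary to Theorem
\ref{finite}.
\end{proof}

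We always make this choice. The members of a long class that properly
contain $P_0$ then form a chain, its \emph{thread}. The children $P_\xi$
with $1\le\xi<\omega_1$ are called \emph{linked}. For these, $Y_{P_\xi}$
is an interval of the thread, and is a singleton if $\xi$ is a limit
ordinal. We set
\[
\Ch(P,P)=\{\text{children of }P\},\qquad
\Ch(P,P_\xi)=\{P_\eta:\ 1\le\eta\le\xi\}\quad(P_\xi\text{ linked}).
\]
Write $Q\preceq D$ if $Q\in Y_D$, or if $D$ is a linked child of $P$ and
$Q\in Y_{P'}$ for some $P'\in\Ch(P,D)$.

\begin{lemma}\label{children}
Let $P\in\X$.
\begin{enumerate}
\item If $z\in P$, then $z$ belongs to every member of $Y_{P'}$ for every
child $P'$, except for finitely many children together with countably many
linked children from finitely many classes.
\item If $P$ has uncountably many children, then $P\in\F\cup\{M\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The compact set $Y_P\cap\X(z)$ is covered by finitely many open sets
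$\dn Q$ with $Q\in Y_P\setminus\{P\}$.

(2) By induction on the depth, each $Y_Q$ is open, unless $Q$ is a linked
child with a limit index. Let $S\subset P$ be countable. By (1), there is
a child $P'$ with a non-limit index such that every member of $Y_{P'}$
contains $S$. The open set $Y_{P'}$ does not contain $M$, so it meets
$\F$. Now use that $\F$ is $\sigma$-closed.
\end{proof}

\section{Homomorphisms from valuation rings}\label{analysis}

Let $k$ be the algebraic closure of $\CC(\tau)$, with a valuation
extending the $\tau$-adic one. A \emph{$\tau$-field} is an algebraically
closed valued field $F\supset k$ with residue field $\CC$. Its valuation,
valuation ring and maximal ideal are $v$, $V_F$ and $\m_F$. It is
\emph{small} if it has countable transcendence degree over $\CC$; its
value group is then countable. We write $F\langle S\rangle$ for the
algebraic closure of $F(S)$ inside a given extension. A \emph{retraction}
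$\pi:V_F\to V_U$, where $U\subset F$, is a homomorphism fixing $V_U$. Note
that $v(\pi y)=v(y)$ for $y\in V_F\setminus\ker\pi$.

Set $\iota_t(s)=s^{t-1}/\Gamma(t)$, so that $(\iota_t)_{t>0}$ is a
semigroup in $R$. Let $\E$ be the set of $s\in R$ such that, for each $n$,
there is an invertible $u_n\in R^\#$ with
\[
\|u_n-s\|<1/n,\qquad\|su_n^{-1}\|<2,\qquad
\|su_n^{-1}\iota_1-\iota_1\|<1/n .
\]
The set $\E$ is a $G_\delta$ in $R$, and it is stable under multiplication
by invertible elements. As $\iota_1R$ is dense in $R$, the sequence
$(su_n^{-1})$ is a bounded approximate identity. In particular $sR$ is
dense in $R$ for $s\in\E$.

\begin{lemma}
There is a unital homomorphism $\theta_0:V_k\to R^\#$ such that
$\theta_0(\m_k\setminus\{0\})\subset\E$ and $\theta_0(\m_k)$ is dense in
$R$.
\end{lemma}
\begin{proof}
By (H), the assignment $\tau^t\mapsto\iota_t$ ($t>0$ rational) extends to
$V_k$. The polynomials in $\iota_1$ give density. Each non-zero element of
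$\m_k$ is a unit times some $\tau^t$, so it remains to show that
$\iota_t\in\E$. For $t\le1$, the function $1/(1+\eps z^t)$ is completely
monotone \cite[XIII.4]{Fe}. It is thus the Laplace transform of a
probability measure, which concentrates at $0$ as $\eps\to0$. The
restriction of this measure to $[0,1]$ is $\iota_t(\iota_t+\eps)^{-1}$. So
the elements $\iota_t+\eps$ serve as the $u_n$. For general $t$, use
$(\iota_{t/N}+\eps)^N$ with $N\ge t$.
\end{proof}

A homomorphism $\theta:V_F\to R^\#$ is \emph{good} if it extends
$\theta_0$ and maps $\m_F\setminus\{0\}$ into $\E$. A good homomorphism is
injective.

Let $F\subset F'$ be $\tau$-fields. A \emph{chart} over $F$ is a pair
$(w,c)$, where $w\in\m_{F'}$ is transcendental over $F$, $c\in\m_F$ and
$c/w\in\m_{F'}$. The ring $V_F[w,c/w]$ is isomorphic to
$V_F[X,Y]/(XY-c)$, or to $V_F[X]$ if $c=0$. Let $L(w,c)$ be its
localization at the ideal generated by $\m_F$, $w$ and $c/w$, and let
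$H(w,c)$ be the Henselization of $L(w,c)$. An element of $H(w,c)$
\emph{represents} its image in $V_{F'}$.

A \emph{point} of the chart is a non-zero $w'\in\m_F$ with $c/w'\in\m_F$.
When $c=0$ we also allow $w'=0$, reading $c/w'$ as $0$. Thus $\sqrt c$ is
always a point. Each point gives an evaluation $h\mapsto h(w')$ from
$H(w,c)$ to $V_F$. Let $\psi:V_F\to R^\#$ be a unital homomorphism, and
let $r=(r_1,r_2)\in R^2$ satisfy $r_1r_2=\psi(c)$, with $r_2=0$ if $c=0$.
By (H), $\psi$ has a unique extension $\psi_r:H(w,c)\to R^\#$ sending
$(w,c/w)$ to $r$, and \emph{$\psi_r(h)$ depends continuously on $r$}. We
write $\psi[w']=(\psi(w'),\psi(c/w'))$, so that
$\psi_{\psi[w']}(h)=\psi(h(w'))$.

\begin{lemma}\label{charts}
Let $F$ be small and $F'=F\langle t\rangle$, where $t\in V_{F'}$ is
transcendental over $F$. There are charts $(w_n,c_n)$ over $F$ such that:
\begin{enumerate}
\item the rings $L(w_n,c_n)$ increase, their union is a valuation ring
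containing $t$, and $V_{F'}$ is its Henselization;
\item each non-zero element of $V_{F'}$ is a unit times an element which,
for all large $n$, has the form $bw_n^j$ or $b(c_n/w_n)^j$ with $b\in V_F$
and $j\ge0$.
\end{enumerate}
If $\pi:V_{F'}\to V_U$ is a retraction onto the valuation ring of a
$\tau$-subfield $U\ni t$, and $\pi(V_F)\subset V_F$, then the $w_n$ can be
taken in $U$.
\end{lemma}
\begin{proof}
\emph{Case 1: $v(t-d)\in vF$ for all $d\in V_F$.} These values have no
maximum, since the residue fields agree. Choose $d_n\in V_F$ with
$\gamma_n=v(t-d_n)$ strictly increasing and cofinal among them, and choose
$b_n\in V_F$ with $v(b_n)=\gamma_n$. Set $w_n=(t-d_{n+1})/b_n$ and
$c_n=0$. Then $w_n\in V_F[w_{n+1}]$. If $a\in F$ and $v(t-a)<\gamma_n$,
then
\[
t-a=(d_{n+1}-a)\Big(1+\frac{b_n}{d_{n+1}-a}\,w_n\Big),\qquad
\frac{b_n}{d_{n+1}-a}\in V_F .
\]
So each non-zero element of $F(t)$ is an element of $F$ times a unit of
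some $L(w_n,0)$, and the union of these rings is the valuation ring of
$F(t)$.

\emph{Case 2: $s=t-d$ has $v(s)\notin vF$ for some $d\in V_F$.} Then
$v(s)>0$. Choose compatible roots of $s$, and let $F_1$ be the field that
they generate over $F$. Monomials $bs^e$ ($b\in F^\times$,
$e\in\mathbb Q$) with different exponents have different values. So each
non-zero element of $F_1$ is a monomial times $(1+y)/(1+y')$, where $y$
and $y'$ are sums of monomials of positive value.

Take finitely many monomials of positive value with exponents $j/N$,
including $s^{1/N}$. Among those with $j>0$, choose one for which the
value divided by $j$ is least, and let $w=bs^{1/N}$ be a $j$th root of it.
Obtain $w^*=b^*s^{-1/N}$ in the same way from those with $j<0$, with
$w^*=0$ if there are none, and set $c=ww^*$. Then $(w,c)$ is a chart, and
all the given monomials have the form in (2). Up to units of $V_F$ there
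are only countably many monomials. So we obtain an increasing sequence of
rings $L(w_n,c_n)$ whose union is the valuation ring of $F_1$.

In both cases the field obtained has divisible value group and residue
field $\CC$, so its Henselization is $F'$. This proves (1) and (2).

For the last assertion, let $d\in V_F$. Then $\pi(t-d)=t-\pi d\ne0$, so
$v(t-d)=v(t-\pi d)$. Hence we may take $d_n$ and $d$ in $U$. In Case 1 we
have $b_n\notin\ker\pi$. In Case 2 we have $0\le v(1/b)<v(s)$, so
$1/b\notin\ker\pi$. We replace $b_n$ and $1/b$ by their images under
$\pi$, which have the same values.
\end{proof}

\begin{lemma}\label{density}
Let $F\subset F'$ be $\tau$-fields and let $\theta$ be good on $V_{F'}$.
Let $c\in\m_F$, and let $w\in\m_{F'}$ and $w_1,d\in\m_F$ be non-zero, with
$c/w\in\m_{F'}$ and $c/w_1\in\m_F$. Then $\theta[w]$ lies in the closure
of $\{\theta[w']:\ w'\in w_1(1+d\m_F)\}$.
\end{lemma}
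\begin{proof}
Set $(z_1,z_2)=\theta[w_1]$. As $\theta(d\m_F)$ is dense in $R$, the
closure contains $(z_1u,z_2u^{-1})$ for every $u\in1+R$. If $(e_n)$ is a
bounded approximate identity, then $z\exp(\lambda e_n)\to e^\lambda z$ for
$z\in R$ and $\lambda\in\CC$. So the closure contains $(z_1u,z_2u^{-1})$
for every invertible $u$. This suffices if $w/w_1$ is a unit.

Otherwise $w=w_1y$ or $w=w_1/y$ with $y\in\m_{F'}$. Let $(u_n)$ witness
that $s=\theta(y)\in\E$. In the first case $z_1u_n\to\theta(w)$ and
$z_2u_n^{-1}=\theta(c/w)su_n^{-1}\to\theta(c/w)$. In the second case use
$u_n^{-1}$ in place of $u_n$.
\end{proof}

\begin{lemma}\label{step}
Let $F$ be small, $\theta$ good on $V_F$, $(w,c)$ a chart over $F$, $w'$ a
point of it, and $\eps>0$. Then $\theta$ has a good extension $\theta'$ to
$V_{F\langle w\rangle}$ with $\|\theta'[w]-\theta[w']\|<\eps$.
\end{lemma}
\begin{proof}
Set $(w_0,c_0)=(w,c)$, and take charts $(w_n,c_n)$, $n\ge1$, from Lemma
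\ref{charts} with $t=w$. After passing to a subsequence, the rings
$L_n=L(w_n,c_n)$, $n\ge0$, increase, and there are non-zero
$\mu_n\in L_n$, $n\ge1$, whose values are exactly the positive values of
$F\langle w\rangle$.

Let $X_n\subset R^2$ be the closure of the set of $\theta[y]$, where $y$
is a point of the $n$th chart, and set
\[
X_n'=\{r\in X_n:\ \theta_r(\mu_i)\in\E\ \ (1\le i\le n)\}.
\]
This is a $G_\delta$ set, and so is completely metrizable. It contains
$\theta[y]$ for all but finitely many points $y$, because each $\mu_i$ is
a non-zero rational function of $w_n$.

The continuous map $r\mapsto(\theta_r(w_n),\theta_r(c_n/w_n))$ sends
$\theta[y]$, for a point $y$ of chart $n+1$, to $\theta[w_n(y)]$. Hence it
maps $X_{n+1}'$ into $X_n'$. Now $w_n$ is a non-constant rational function
of $w_{n+1}$, and the points of a chart form a non-empty open subset of
$F$. So, even when finitely many $y$ are omitted, the elements $w_n(y)$
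fill a ball. By Lemma \ref{density}, the map $X_{n+1}'\to X_n'$ has dense
range.

The Mittag-Leffler theorem gives an element of the inverse limit whose
first coordinate is within $\eps$ of $\theta[w']$. It defines compatible
homomorphisms on the rings $H(w_n,c_n)$, and hence a homomorphism
$\theta'$ on $V_{F\langle w\rangle}$. Each non-zero element of the maximal
ideal is a unit times some $\mu_i$, so $\theta'$ is good.
\end{proof}

By iteration, a good homomorphism on a small $\tau$-field extends to a
good homomorphism on any small extension. The point of the next result is
that the tuple $a'$ does not depend on $G$ or $\theta$.

\begin{proposition}\label{approx}
Let $B$ and $U'$ be $\tau$-subfields of a small $\tau$-field $F'$, let
$\pi:V_{F'}\to V_{U'}$ be a retraction with $\pi(V_B)\subset V_B$, and let
$\varphi$ be good on $V_{U'}$. For each finite tuple $a$ in $V_{F'}$ and
each $\eps>0$, there is a tuple $a'$ in $V_B$ such that:
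\begin{enumerate}
\item $\|\varphi\pi(a')-\varphi\pi(a)\|<\eps$;
\item if $G\supset B$ is a small $\tau$-field which, inside a common
extension, is algebraically independent of $F'$ over $B$, then each good
$\theta$ on $V_G$ has a good extension to the valuation ring of
$G\langle a,\pi a\rangle$ with $\|\theta(a)-\theta(a')\|<\eps$.
\end{enumerate}
\end{proposition}
\begin{proof}
Set $U=B\cap U'$, so that $\pi(V_B)=V_U$. Choose a transcendence basis
$t_1,\dots,t_l\in V_{U'}$ of $U\langle\pi a\rangle$ over $U$. It is
algebraically independent over $B$: normalize a relation so that its
coefficients are in $V_B$ and one of them is $1$, and apply $\pi$. Extend
it to a transcendence basis $t_1,\dots,t_n\in V_{F'}$ of
$B\langle a,\pi a\rangle$ over $B$. Set
$B_i=B\langle t_1,\dots,t_i\rangle$ and, for $i\le l$,
$U_i=U\langle t_1,\dots,t_i\rangle$. Counting transcendence degrees gives
$\pi(V_{B_i})=V_{U_i}$ for $i\le l$.

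We construct tuples $a=a^n,a^{n-1},\dots,a^0=a'$, with $a^i$ in $V_{B_i}$.
At each step we represent $a^i$ by a tuple $h$ in $H(w,c)$, for a chart
$(w,c)$ over $B_{i-1}$ given by Lemma \ref{charts}, and we set
$a^{i-1}=h(w')$ for a point $w'$.

For $i>l$ we preserve the equation $\pi a^i=\pi a$; note that $\pi a$ lies
in $V_{B_{i-1}}$. Each non-zero entry of $a^i-\pi a$ is in $\ker\pi$.
Represent it as a unit times $bw^j$ or $b(c/w)^j$, and take $w'=\sqrt c$.
The ideal $\ker\pi$ is prime. So either $b\in\ker\pi$, or else $j\ge1$ and
one of $w$ and $c/w$ is in $\ker\pi$, in which case $\sqrt c\in\ker\pi$.
In both cases the evaluated entry is in $\ker\pi$.

For $i\le l$ we take the chart with $w\in U_i$. Then $(w,\pi c)$ is a
chart over $U_{i-1}$, and each of its non-zero points $w'$ is also a point
of $(w,c)$. By Lemma \ref{density}, we can choose $w'$ so that
$(\varphi(w'),\varphi(\pi c/w'))$ is as close as we wish to
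$(\varphi(w),\varphi(\pi c/w))$. Let $\psi$ be the restriction of
$\varphi\pi$ to $V_{B_{i-1}}$. At these two pairs $r$, the values of
$\psi_r(h)$ are $\varphi\pi(a^{i-1})$ and $\varphi\pi(a^i)$. By continuity
we can make them differ by less than $\eps/n$. This gives (1).

For (2), set $G_i=G\langle t_1,\dots,t_i\rangle$. By independence, the
chart and point used at step $i$ are a chart and a point over $G_{i-1}$.
By Lemma \ref{step} and continuity, we can extend $\theta$ from $G_{i-1}$
to $G_i$ with $\|\theta(a^i)-\theta(a^{i-1})\|<\eps/n$.
\end{proof}

\section{A tree of valued fields}\label{fields}

We return to the tree $\X$, and abbreviate $V_{F_P}$ to $V_P$.

\begin{proposition}\label{tree}
There are $\tau$-fields $F_P$ of cardinality $\cc$ and unital
homomorphisms $\rho_P:A\to V_P$ with kernel $P$, for $P\in\X$, with the
following properties.
\begin{enumerate}
\item If $Q\preceq D$, then $F_D\subset F_Q$, and there is a retraction
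$\pi_D:V_Q\to V_D$ with $\pi_D\rho_Q=\rho_D$. These retractions are
compatible with the inclusions and with each other.
\item If $Q$ lies in the thread of a long class of $P$, then the same
holds for all $D\in\X$ with $Q\subset D\subset P$. For each $f\in V_Q$,
this chain splits into finitely many intervals, each having a largest
element, on which $D\mapsto\pi_Df$ is constant.
\item Let $a\in A$ and $P\in\X$. All but finitely many children of $P$ can
be divided into finitely many groups, each contained in some $\Ch(P,D)$,
such that $\rho_Q(a)=\rho_D(a)$ whenever $Q\in Y_{P'}$ and $P'$ is in that
group.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $F_M$ be the algebraic closure of $\CC(\tau^s:s\in\RR)$ in the Hahn
field $\CC((\RR))$, and let $\rho_M$ be the character with kernel $M$. We
work down the tree. For each node $P$ lying in no thread, we arrange that
$F_P$ has transcendence degree $\cc$ over $\rho_P(A)$. We also choose
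$T_P\subset A$, mapping bijectively onto a transcendence basis of $A/P$,
such that $\rho_Q(t)=\rho_P(t)$ for all $t\in T_P$ and $Q\in Y_P$. Start
with $T_M=\emptyset$.

Let $P$ be such a node and $Q$ an unlinked child. Let $E$ be an algebraic
closure of the field of fractions of $A/Q$. Choose a valuation $v_0$ on
$E$ whose ring dominates the localization of $A/Q$ at $P$. For $D\in\X$
with $Q\subset D\subset P$, set
\[
\Delta_D=\{\gamma\in v_0E:\ |\gamma|<v_0(x)\ \text{ for all }x\in D\}.
\]
By \eqref{divide}, this is a convex subgroup, and $v_0(b)\in\Delta_D$ for
$b\in A\setminus D$. Let $v_1$ be the coarsening of $v_0$ with value group
$\Gamma=v_0E/\Delta_P$, and set $\Gamma_D=\Delta_D/\Delta_P$. The
valuation ring of $v_1$ still dominates the localization, so it contains
$\CC(T_P)$. Let $E_0$ be a maximal subfield of it that contains
$\CC(T_P)$.

Identify $E_0$ with the residue field, which contains $A/P$. Embed $E_0$
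in $F_P$, extending $\rho_P$, so that $F_P$ has transcendence degree $\cc$
over the image. Kaplansky's theorem gives a homomorphism
\[
\rho:A\to E\subset E_0((\Gamma))\subset F_P((\Gamma))
\]
with kernel $Q$. The series $\rho(a)$ has non-negative support and
constant term $\rho_P(a)$, and $\rho(t)=\rho_P(t)$ for $t\in T_P$.

Give $F_P((\Gamma))$ the composite valuation, whose ring consists of the
series with non-negative support and constant term in $V_P$. On this ring
let $\pi_D$ be the truncation to exponents in $\Gamma_D$. It is a
retraction, $\pi_D\rho$ has kernel $D$, and $\pi_P\rho=\rho_P$. Let $F_Q$
be the smallest algebraically closed subfield that contains $F_P$ and
$\rho(A)$ and whose valuation ring is stable under all the $\pi_D$. Set
$\rho_Q=\rho$ and choose $T_Q\supset T_P$. Then $|F_Q|=\cc$. Since $F_P$
and $E_0((\Gamma))$ are linearly disjoint over $E_0$, the field $F_Q$ has
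transcendence degree $\cc$ over $\rho(A)$. If $Q$ is the first term $P_0$
of a long class, we also set
\[
F_D=F_Q\cap F_P((\Gamma_D)),\qquad\rho_D=\pi_D\rho
\]
for every $D$ in its thread. This defines all the fields, and (1) holds.

For (2), let $\gamma\ge0$. The union of those $D$ with $\gamma\in\Gamma_D$
is the largest such ideal; call it $\ell(\gamma)$. The map $\ell$ reverses
order, and both the support of $f$ and the chain are well-ordered. So
$\ell$ takes only finitely many values on the support of $f$. As $\pi_Df$
is the sum of the terms with $\ell(\gamma)\supset D$, we obtain (2).

For (3), first consider the linked children in one long class of $P$. By
(2), $\rho_Q(a)$ is constant on each of finitely many intervals of the
thread. For all but finitely many of these children, $Y_{P'}$ lies in one
interval, and we group them accordingly. For the last interval take $D=P$.
For each other interval take $D$ to be the largest child in the group,
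which exists because $(P_\xi)$ is continuous. If $P$ itself lies in a
thread, then $Y_P$ is an interval of that thread, and the same argument
deals with all its children.

Otherwise, choose a non-zero polynomial $p$ over $\CC[T_P]$ such that
$z=p(a)\in P$. If $z\in Q\in Y_P$, then $\rho_Q(a)$ is algebraic over
$F_P$, and so $\rho_Q(a)=\pi_P\rho_Q(a)=\rho_P(a)$. By Lemma
\ref{children}(1), this leaves only finitely many children and finitely
many long classes.
\end{proof}

\section{Construction of the homomorphisms}\label{construction}

For $P\in\X$, let $P^*$ be the first member of $\F\cup\{M\}$ on the path
from $P$ to the root; thus $P^*=P$ for $P\in\F\cup\{M\}$.

\begin{proposition}\label{homs}
There are homomorphisms $\theta_P:V_P\to R^\#$, for $P\in\X$, such that:
\begin{enumerate}
\item $\theta_{P^*}$ is good, and $\theta_P=\theta_{P^*}\pi_{P^*}$;
\item if $D$ is $P$ or a linked child of $P$, $f\in V_D$ and $\eps>0$,
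then for all but finitely many $P'\in\Ch(P,D)$,
\[
\|\theta_Q(f)-\theta_P(\pi_Pf)\|<\eps\qquad(Q\in Y_{P'});
\]
\item $\theta_P\rho_P(M)$ is dense in $R$ for each $P\in\F$.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{The filtration.} Take a continuous increasing chain
$(\M_\alpha:1\le\alpha<\omega_1)$ of countable elementary submodels of a
large $H(\chi)$, with $\M_\alpha\in\M_{\alpha+1}$, such that all the
objects constructed so far are elements of $\M_1$. By CH, its union
contains $\X$ and every $F_P$ as subsets. Let $P^\alpha$ be the first node
in $\M_\alpha$ on the path from $P$ to the root, and set
\[
F_P^\alpha=\CC\langle F_{P^\alpha}\cap\M_\alpha\rangle,
\]
with valuation ring $V_P^\alpha$. Also set $P^0=M$ and $F_P^0=k$. The
$F_P^\alpha$ form a continuous increasing chain of small $\tau$-fields
with union $F_P$. We need three facts.

\smallskip
(A) \emph{For $\alpha\ge1$, the ring $V_P^\alpha$ is the Henselization of
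a localization of $\CC[V_{P^\alpha}\cap\M_\alpha]$.} Indeed, the field
$E=F_{P^\alpha}\cap\M_\alpha$ is algebraically closed, with residue field
$\CC\cap\M_\alpha$. If $\lambda_i\in\CC$ are linearly independent over
$\CC\cap\M_\alpha$ and $f_i\in E$, then
$v(\sum\lambda_if_i)=\min v(f_i)$. So the compositum $\CC E$ has divisible
value group, and its valuation ring is a localization of the ring named.

\smallskip
(B) \emph{If $Q\preceq D$, then $F_D^\alpha\subset F_Q^\alpha$ and
$\pi_D(V_Q^\alpha)=V_D^\alpha$. Hence $F_Q^\alpha$ and $F_D$ are
algebraically independent over $F_D^\alpha$.} This is clear if
$Q^\alpha=D^\alpha$. If $D\in\M_\alpha$, then $Q^\alpha\preceq D$, and it
follows from elementarity and (A). In the remaining case,
$D\notin\M_\alpha$ is a linked child of $P=D^\alpha$, and $Q^\alpha$ lies
lower in the same thread. For $f\in V_{Q^\alpha}\cap\M_\alpha$, we can
choose the intervals of Proposition \ref{tree}(2) in $\M_\alpha$. The
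index of $D$ is at least $\M_\alpha\cap\omega_1$, so $D$ lies in the last
interval, and $\pi_Df=\pi_Pf\in\M_\alpha$. Again (A) applies. Independence
follows by normalizing a relation and applying $\pi_D$.

\smallskip
(C) \emph{If $P\ne P^\alpha$, then $P^\alpha\in\F\cup\{M\}$.} For
$\alpha\ge1$, the node $P^\alpha$ has a child outside $\M_\alpha$, and so
it has uncountably many children. Apply Lemma \ref{children}(2).

\smallskip
\emph{The induction.} We define $\theta_P$ on $V_P^\alpha$, for all $P$,
by recursion on $\alpha$. We require that (1) and (2) hold on these rings,
and that $\theta_P=\theta_{P^\alpha}$ on $V_P^\alpha$. For $\alpha=0$ use
$\theta_0$, and at limit ordinals take unions.

To pass from $\alpha$ to $\alpha+1$, we treat the nodes in $\M_{\alpha+1}$
from the root downwards. For the other nodes we set
$\theta_P=\theta_{P^{\alpha+1}}$ on $V_P^{\alpha+1}$. This extends the
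previous definition and respects (1), by (C).

A \emph{requirement} for a node $P'$ is a finite system of inequalities
$\|\theta_Q(f_i)-r_i\|<\eps$, where $f_i\in V_{P'}^{\alpha+1}$ and
$r_i\in R^\#$. It is \emph{feasible} if, for every $Q\in Y_{P'}\cap\F$,
the map $\theta_Q$ on $V_Q^\alpha$ has a good extension satisfying it,
defined on a $\tau$-subfield of $F_Q^{\alpha+1}$ of finite transcendence
degree over $F_Q^\alpha$. Each node will impose at most one feasible
requirement on each child $P'$, to be met by all
$Q\in Y_{P'}\cap\M_{\alpha+1}$. It will imply all the requirements imposed
on those $Q$ by nodes nearer the root.

\smallskip
\emph{Defining $\theta_P$.} Let $P\in\M_{\alpha+1}$, and suppose that its
ancestors have been treated. If $P=M$, take any good extension. If
$P\in\F$, first take a good extension meeting the last requirement imposed
on $P$, if there is one. By \S\ref{prelim} and elementarity,
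$\rho_P(M)\cap\M_{\alpha+1}$ contains an infinite sequence $(y_j)$ that is
algebraically independent over the field reached. Apply Lemma \ref{step}
to the charts $(y_j,0)$ in turn, so as to make the elements
$\theta_P(y_j)$ dense in $R$. This secures (3). Then extend to the rest of
$V_P^{\alpha+1}$.

If $P\notin\F\cup\{M\}$, define $\theta_P$ by (1). It agrees with the map
of its parent on the parent's valuation ring, so it meets the requirements
imposed by earlier ancestors. It meets the one imposed by the parent,
described next, with error zero.

\smallskip
\emph{Imposing requirements.} Let $g$ be the finite tuple of all elements
occurring in the requirements imposed on $P$. Choose $\eta>0$ such that
any values within $\eta$ of $\theta_P(g)$ satisfy these requirements, and
set $\eta_n=\min(\eta,1/n)$. Enumerate the pairs $(D_i,f_i)$, where
$D_i\in\M_{\alpha+1}$ is $P$ or a linked child of $P$, and
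$f_i\in V_{D_i}\cap\M_{\alpha+1}$. The \emph{$n$th requirement} for a
child $P'$ consists of $\|\theta_Q(g)-\theta_P(g)\|<\eta_n$ together with
\[
\|\theta_Q(f_i)-\theta_P(\pi_Pf_i)\|<\eta_n
\qquad(i\le n,\ P'\in\Ch(P,D_i)).
\]

We claim that, for fixed $n$, it is feasible for all but finitely many
children. Given $P'$, let $D$ be the smallest of $P$ and those $D_i$
($i\le n$) for which $P'\in\Ch(P,D_i)$. There are finitely many
possibilities for $D$. The elements occurring in the requirement form a
tuple $a$ in $V_D^{\alpha+1}$ which depends only on $D$. Apply Proposition
\ref{approx} with
\[
F'=F_D^{\alpha+1},\quad B=F_D^\alpha,\quad U'=F_{P^*}^{\alpha+1},\quad
\varphi=\theta_{P^*},\quad\eps=\eta_n/3.
\]
We obtain a tuple $a'$ in $V_D^\alpha$ with
$\|\theta_P\pi_P(a')-\theta_P\pi_P(a)\|<\eps$. By (2) at stage $\alpha$,
for all but finitely many $P'\in\Ch(P,D)$ and all $Q\in Y_{P'}$ we have
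$\|\theta_Q(a')-\theta_P\pi_P(a')\|<\eps$. If also $Q\in\F$, then (B)
allows us to take $G=F_Q^\alpha$ in Proposition \ref{approx}(2), which
gives a good extension with $\|\theta_Q(a)-\theta_Q(a')\|<\eps$. The claim
follows.

Enumerate the children of $P$ in $\M_{\alpha+1}$. On the $j$th child,
impose the $n$th requirement for the largest $n\le j$ for which it is
feasible; impose nothing if there is no such $n$. By the claim, these
indices $n$ tend to infinity with $j$.

\smallskip
\emph{Verifying \textup{(2)}.} If $P\notin\M_{\alpha+1}$, all nodes of
$Y_P$ have the same ring and the same map at stage $\alpha+1$, so there is
nothing to prove. If $D\notin\M_{\alpha+1}$, then
$V_D^{\alpha+1}=V_P^{\alpha+1}$, and we may replace $D$ by $P$. So let
$P,D\in\M_{\alpha+1}$ and $f\in V_D\cap\M_{\alpha+1}$. The requirements
give (2) for the nodes $Q\in\M_{\alpha+1}$. For any other $Q$ we have
$\theta_Q(f)=\theta_{Q^{\alpha+1}}(f)$. Here either $Q^{\alpha+1}$ lies in
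the same $Y_{P'}$ as $Q$, or $Q^{\alpha+1}=P=D$ and the error is zero.
Finally, by (A) and (H), the convergence extends to all
$f\in V_D^{\alpha+1}$.
\end{proof}

\section{Closed prime ideals, kernels and continuity ideals}\label{results}

\begin{theorem}[CH]\label{main}
Let $K$ be a compact space, and let $\F$ be a family of non-maximal prime
ideals in $\C(K)$ with $|\C(K)/\bigcap\F|\le\cc$. Then the following are
equivalent:
\begin{itemize}
\item[(a)] $\F=\Prim(q)$ for some algebra norm $q$;
\item[(b)] $\F=\Prim(q)$ for some algebra seminorm $q$ with kernel
$\bigcap\F$;
\item[(c)] $\F$ is relatively compact and $\sigma$-closed.
\end{itemize}
\end{theorem}
\begin{proof}
By Proposition \ref{necessary}, each of (a) and (b) implies (c). Assume
(c). We may suppose that $\F$ is non-empty.

\emph{One support point.} Suppose that all members of $\F$ lie in one
maximal ideal $M$. Set $\Theta_P=\theta_P\rho_P$ for $P\in\X$. Then
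$\Theta_P=\Theta_{P^*}$, and its kernel is $P^*$. Propositions
\ref{tree}(3) and \ref{homs}(2) show that, for $a\in A$, $P\in\X$ and
$\eps>0$,
\begin{equation}\label{converge}
\|\Theta_Q(a)-\Theta_P(a)\|<\eps\quad(Q\in Y_{P'})\quad
\text{for all but finitely many children }P'.
\end{equation}
The tree has no infinite branch, so induction over it shows that
\[
q(a)=\sup_{P\in\X}\|\Theta_P(a)\|
\]
is finite. Thus $q$ is an algebra seminorm with kernel $\bigcap\F$, and
$M$ and all members of $\F$ are $q$-closed.

Conversely, let $D\in\Prim(q)$. Then $D\supset\bigcap\F$, and so
$D\subset M$. Let $D'$ be the least member of $\F\cup\{M\}$ containing
$D$. We show that $D$ is dense in $D'$, so that $D=D'\in\F$. Fix $x\in D'$
and $\eps>0$. For $y\in x+D$, set
\[
Z(y)=\{P\in\X:\ \|\Theta_P(y)\|\ge\eps\},\qquad
N(y)=\bigcup_{P\in Z(y)}\dn P^* .
\]
If $P\notin Z(y)$, then by \eqref{converge} only finitely many of its
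children $P'$ have $Y_{P'}\cap Z(y)\ne\emptyset$. By induction over the
tree, $Z(y)$ is therefore covered by finitely many sets $Y_P$ with
$P\in Z(y)$. Since $Q^*\subset P^*$ for $Q\in Y_P$, the set $N(y)$ is a
finite union of sets $\dn P^*$. By Lemma \ref{down}, we can choose $y$
with $N(y)$ minimal.

Suppose that $N(y)$ is non-empty, and let $E$ be a maximal element of it.
Then $E\in\F\cup\{M\}$ and $y\in D'\setminus E$. Hence $E\in\F$ and
$D\not\subset E$. Choose $d\in D\setminus E$ and $b$ with $\X(b)=\dn E$,
and set $e=db$. Then $\Theta_E(e)\in\E$, so $\Theta_E(eM)$ is dense in $R$
by Proposition \ref{homs}(3). Choose $g\in M$ with
$\|\Theta_E(y-eg)\|<\eps$, and set $y'=y-eg\in x+D$. If $P^*=E$, then
$P\notin Z(y')$. If $P^*\not\subset E$, then $\Theta_P(y')=\Theta_P(y)$.
Hence $N(y')\subset N(y)\setminus\{E\}$, a contradiction. So $N(y)$ is
empty and $q(y)\le\eps$, as required.

\emph{The general case.} The members of a pseudo-finite sequence generate
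a proper ideal, so they have the same support point. Hence $\F$ has only
finitely many support points $p_1,\dots,p_n$. The corresponding
subfamilies $\F_i$ satisfy (c). Let $q_i$ be the seminorms just
constructed, and set
\[
q=\max_iq_i,\qquad\|\cdot\|=\max(q,|\cdot|_K).
\]
Then $q$ has kernel $\bigcap\F$, and the members of $\F$ are closed for
both $q$ and $\|\cdot\|$. It remains to show that each
$D\in\Prim(\|\cdot\|)$ belongs to $\F$.

Let $p$ be the support point of $D$. Set $q'=q_i$ if $p=p_i$, and $q'=0$
if $p$ is none of the $p_i$. Choose $h\in A$ equal to $1$ near $p$ and to
$0$ near each $p_i\ne p$. Suppose that $f\in M_p$, $d_l\in D$ and
$q'(f-d_l)\to0$. Choose $j_l\in J_p$ with $|f-d_l-j_l|_K\to0$. Then
$\|h(f-d_l-j_l)\|\to0$, so $hf\in D$, and hence $f\in D$. Since
$D\ne M_p$, it follows that $p=p_i$ for some $i$. As $M_p$ is
$q_i$-closed, it also follows that $D\in\Prim(q_i)=\F_i$.
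\end{proof}

The \emph{continuity ideal} of a homomorphism $\theta$ from $\C_0(\Omega)$
into a Banach algebra is the set of $a$ for which $b\mapsto\theta(ab)$ is
continuous.

\begin{corollary}[CH]\label{kernels}
Let $\Omega$ be a locally compact space, and let $I$ be a proper ideal in
$\C_0(\Omega)$ with $|\C_0(\Omega)/I|\le\cc$. (For $\Omega=\RR$, this is
any proper ideal.)
\begin{enumerate}
\item $I$ is the kernel of a homomorphism into a radical Banach algebra if
and only if it is the intersection of a relatively compact family of
non-modular prime ideals.
\item $I$ is the continuity ideal of a homomorphism into a Banach algebra
if and only if it is the intersection of a relatively compact family of
non-maximal prime ideals.
\end{enumerate}
\end{corollary}
\begin{proof}
Necessity is proved in \cite{P2}. In (2), the prime ideals obtained there
have the form $\{g:fg\in I\}$ with $f\notin I$, and none of them is
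maximal. Indeed, $\theta$ is continuous on $I$, so $fM_p\subset I$ would
imply that $f\in I$.

For sufficiency, regard the given ideals as non-maximal prime ideals in
$\C(K)$, where $K$ is the one-point compactification of $\Omega$. Let $\F$
consist of the non-maximal ideals in the closure of this family. It has
the same intersection, it is relatively compact by Lemma \ref{dcc}, and it
is $\sigma$-closed. Take $q$ as in Theorem \ref{main}(b), and let $\theta$
map $\C_0(\Omega)$ into its completion for $q$. Then $\ker\theta=I$. If
$b\mapsto\theta(ab)$ is continuous, then $a$ lies in every member of $\F$,
as in the proof of Proposition \ref{necessary}. So $I$ is also the
continuity ideal. In case (1), $\theta$ vanishes on the functions of
compact support. Hence the completion has no characters, and so it is
radical.
\end{proof}

We finish with the two kinds of families constructed in \cite{P3}. A
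pseudo-finite family is \emph{non-redundant} if no member contains
another.

\begin{corollary}[CH]
Let $K$ be a compact space with $|\C(K)|=\cc$, and let $\F$ be a family of
non-maximal prime ideals in $\C(K)$.
\begin{enumerate}
\item Suppose that $\F$ is a chain. Then $\F=\Prim(q)$ for some algebra
norm $q$ if and only if $\F$ is well-ordered and contains each non-maximal
union of a subchain of uncountable cofinality.
\item Suppose that $\F$ is infinite, non-redundant and pseudo-finite, with
union $P$. Then $\F\cup\{P\}=\Prim(q)$ for some algebra norm $q$. The
family $\F$ itself has this form if and only if it is countable.
\end{enumerate}
\end{corollary}
\begin{proof}
For a chain, the two conditions in (1) are just relative compactness and
$\sigma$-closedness.

In (2), $P$ is the union of countably many members $P_n$ of $\F$. It is
not maximal: if $M\supset P$ is maximal and $f_n\in M\setminus P_n$ with
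$|f_n|_K\le2^{-n}$, then $\sum|f_n|\in M\setminus P$. Let $D\notin\F$ have
the property in the definition of $\sigma$-closed. Then $D$ is a union of
members of $\F$, necessarily infinitely many, and so $D=P$. By
pseudo-finiteness, $P$ has that property exactly when $\F$ is uncountable.
Now apply Theorem \ref{main}.
\end{proof}

\end{document}
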